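# Hölder continuity and V. Markov's inequality, one Taylor term at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baran and Bialas-Ciez proved that the pluricomplex Green function of a compact set is Hölder continuous exactly when the set satisfies a V. Markov inequality. They also gave explicit constants and two capacity bounds. We derive all of this from one observation: a bound on the Green function can be tested on single Taylor terms. No series has to be estimated, and no theory of the radial Green function is needed. Like the earlier proofs, ours starts from the classical polynomial formula for the Green function. An optional appendix proves that formula by counting dimensions, so the theorem needs neither $\bar\partial$-estimates nor the solution of the Levi problem.

## 1. The theorem and its earlier proofs

Let $E\subset\mathbb C^N$ be compact and nonempty. Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_E$ for the maximum norm on $E$. Let $\mathcal L$ be the class of plurisubharmonic (psh) functions on $\mathbb C^N$ with $u(z)\le\log(1+|z|)+O(1)$. The Green function and the L-capacity of $E$ are
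$$
V_E=\sup\{u\in\mathcal L:\ u\le0\text{ on }E\},\qquad C(E)=\liminf_{|z|\to\infty}|z|\,e^{-V_E^*(z)},
$$
where $^*$ denotes upper semicontinuous regularization.

Let $\mathcal A_n$ be the set of polynomials with $\deg P\le n$ and $\|P\|_E\le1$. The classical formula of Zakharyuta and Siciak [K, Theorem 5.1.7] is
$$
V_E(z)=\sup\Big\{\tfrac1n\log|P(z)|:\ n\ge1,\ P\in\mathcal A_n\Big\}.\tag{1}
$$
It is often taken as the definition of $V_E$, for example in [BP].

Let $0<\gamma\le1\le m$ and $B,M>0$. We write $E\in HCP(\gamma,B)$ if $V_E(z)\le B\operatorname{dist}(z,E)^\gamma$ for all $z$. Equivalently,
$$
V_E(a+h)\le B|h|^\gamma\qquad(a\in E,\ h\in\mathbb C^N).
$$
We write $E\in VMI(m,M)$ if, for all polynomials $P$ and all multi-indices $\alpha$,
$$
\|D^\alpha P\|_E\le M^k\,\frac{(\deg P)^{mk}}{(k!)^{m-1}}\,\|P\|_E,\qquad k=\alpha_1+\dots+\alpha_N,
$$
with the convention $0^0=1$.

**Theorem.**

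(a) $HCP(\gamma,B)$ implies $VMI\big(1/\gamma,\ \sqrt N\,(e\gamma B)^{1/\gamma}\big)$.

(b) $VMI(m,M)$ implies $HCP\big(1/m,\ m(\sqrt N M)^{1/m}\big)$.

(c) $HCP(\gamma,B)$ implies $C(E)\ge(e\gamma B)^{-1/\gamma}$.

(d) $VMI(m,M)$ implies $C(E)\ge e^{-m}/(\sqrt N M)$.

This contains the main theorem of Baran and Bialas-Ciez [BB1, Theorem 2.12]. Their part (a) is identical. Their (b) and (d) have $N$ in place of $\sqrt N$. Their (c) has the smaller bound $\big(N^{3/2}(e^2\gamma B)^{1/\gamma}\big)^{-1}$.

### Earlier proofs

The proof in [BB1] quotes (1) and then has four parts.

1. Cauchy's estimate gives (a).
2. For (b), the Taylor series is grouped by degree and summed, using a multinomial identity and the comparison of the $\ell^m$ and $\ell^1$ norms.
3. For the capacity, the series is estimated a second time, at large distances.
4. The radial function $\rho_E(r)=\sup\{V_E(z):\operatorname{dist}(z,E)\le r\}$ and the formula $\rho_E(r)-\log r\to-\log C(E)$ finish the argument. For the proof of that formula, the reader is referred to an earlier paper.

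The most compact later proof I know is in [BB3, §§3–4]. It treats $N=1$, for general norms on polynomials. It keeps steps 1 and 2. It obtains the capacity bounds from the monotonicity of $\rho_E(r)-\log r$, proved with the maximum principle for subharmonic functions. The constants are studied further in [BB2, BB4].

Recently Bialas-Ciez and Pierzchała [BP] proved the deeper result that Markov's inequality for first derivatives, with exponent $m$, gives every Hölder exponent below $1/m$. For $N>1$ and $m>1$ they leave the exponent $1/m$ open, so their result does not contain (b).

### What is new

- **One lemma replaces steps 2–4.** Section 2 is the whole proof, from the same starting point (1). Parts (a), (b) and (c) each become a one-line estimate of a single monomial, and (d) follows.
- **A hypothesis disappears.** For moduli of continuity other than $r^\gamma$, summing the series forces an extra assumption in [BB1]. Section 3 shows that the lemma makes it unnecessary.
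- **No deep result is needed.** The proofs of (1) in several variables known to me use the solution of the Levi problem or Hörmander's estimates. The appendix uses the sub-mean-value inequality, Stokes' theorem and a dimension count. A reader who accepts (1), as the earlier proofs do, can skip it.

The ingredients have precedents. Replacing a power series by its largest term is classical in the theory of entire functions, and removing a polynomial factor by taking powers is a standard trick. For $N=1$, [BB3, §2] makes a related comparison, with a factor $n+1$, for the sum of the norms of the Taylor terms. The choice of radius in (a) is that of [BB1].

The improved constants are minor by-products. In particular, I do not claim the bound (c) as new. It is in [BB3] for $N=1$, and for all $N$ it follows from the monotonicity recalled there.

## 2. The proof

A *term* is a monomial in $h\in\mathbb C^N$ of the form
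$$
T(h)=\frac{D^\alpha P(a)}{\alpha!}\,h^\alpha,\qquad n\ge1,\quad P\in\mathcal A_n,\quad a\in E,\quad k=\alpha_1+\dots+\alpha_N\le n.
$$
Each term comes with its numbers $n$ and $k$.

**Lemma.** *For $r\ge0$ and $b\in\mathbb R$, the following are equivalent.*

(i) *$V_E(a+h)\le b$ for all $a\in E$ and $|h|=r$.*

(ii) *$|T(h)|\le e^{nb}$ for all terms $T$ and $|h|=r$.*

*Proof.* Assume (i). The number $T(h)$ is a Fourier coefficient of
$$
\theta\mapsto P(a_1+h_1e^{i\theta_1},\dots,a_N+h_Ne^{i\theta_N}).
$$
By (1), this function has modulus at most $e^{nb}$. This gives (ii).

Assume (ii). For $P\in\mathcal A_n$ and $j\ge1$ we have $P^j\in\mathcal A_{jn}$. So $P^j(a+h)$ is a sum of at most $(jn+1)^N$ terms, each of modulus at most $e^{jnb}$. Taking $j$-th roots and letting $j\to\infty$ gives $|P(a+h)|\le e^{nb}$. By (1), this is (i). ∎

In particular, $E\in HCP(\gamma,B)$ if and only if
$$
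|T(h)|\le e^{nB|h|^\gamma}\qquad\text{for all terms }T\text{ and all }h.\tag{2}
$$

**Proof of (a).** Put $m=1/\gamma$ and $M=\sqrt N(e\gamma B)^m$. The cases $k=0$ and $k>\deg P$ are trivial, so let $1\le k\le n=\deg P$. Suppose first that $\|P\|_E\le1$. Use (2) at $h=(r,\dots,r)/\sqrt N$, where $r=(k/(\gamma Bn))^m$. Since $\alpha!\le k!\le k^k$,
$$
|D^\alpha P(a)|\le\alpha!\Big(\frac{\sqrt N}{r}\Big)^ke^{nBr^\gamma}=\alpha!\,M^k\frac{n^{mk}}{k^{mk}}\le M^k\frac{n^{mk}}{(k!)^{m-1}}.
$$
For general $P$, apply this to $P/s$ and let $s\downarrow\|P\|_E$.

**Proof of (b).** We have $k!\,|h^\alpha|/\alpha!\le(|h_1|+\dots+|h_N|)^k\le(\sqrt N|h|)^k$. Hence $VMI(m,M)$ gives
$$
|T(h)|\le\Big(\frac{x^k}{k!}\Big)^m\le e^{mx},\qquad\text{where }x=n\big(\sqrt NM|h|\big)^{1/m}.
$$
This is (2) with $\gamma=1/m$ and $B=m(\sqrt NM)^{1/m}$.

**Proof of (c).** A term is homogeneous of degree $k\le n$. So (2), used on the sphere of radius $r>0$, gives
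$$
|T(h)|\le\big(e^{Br^\gamma}|h|/r\big)^n\qquad(|h|>r).
$$
Fix $a\in E$. By the Lemma, $e^{V_E(z)}\le e^{Br^\gamma}|z-a|/r$ for $|z-a|>r$. The right side is continuous, so it also bounds $e^{V_E^*(z)}$. Thus $C(E)\ge re^{-Br^\gamma}$. Take $r=(\gamma B)^{-1/\gamma}$.

**Proof of (d).** Insert the constants of (b) into (c). ∎

## 3. Other moduli of continuity

The principal estimate of [BB1, Theorem 4.2(b)] extends (b) to more general moduli $\rho$. It assumes that $\rho$ is "m-bounded", a condition on the growth of the summed Taylor series. Verifying this condition for logarithmic moduli takes a long Laplace transform estimate [BB1, Theorem 4.5 and Lemma 4.6]. With the Lemma, the condition can be dropped and the constant attached to it replaced by $1$.

**Corollary.** *Let $\rho:(0,1]\to(0,\infty)$ be such that $g(t)=\rho(e^t)$ is convex and differentiable. Let $R>0$ and $0<c\le1$. Suppose that whenever $1\le k\le n$ there is $\tau\le0$ with $g'(\tau)=ck/n$ such that*
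$$
\|D^\alpha P\|_E\le\alpha!\,R^ke^{-k\tau+ng(\tau)}\|P\|_E
$$
*for all $\alpha$ of order $k$ and all $P$ of degree at most $n$. Then*
$$
V_E(a+h)\le\rho(R|h|)/c\qquad(a\in E,\ 0<|h|\le1/R).
$$

*Proof.* Put $t=\log(R|h|)$. For a term with $k\ge1$, the hypothesis and the tangent line inequality give
$$
\log|T(h)|\le k(t-\tau)+ng(\tau)\le\frac nc\big(g'(\tau)(t-\tau)+g(\tau)\big)\le\frac nc\,g(t).
$$
For $k=0$ we have $\log|T(h)|\le0$. Apply the Lemma. ∎

## Appendix. Formula (1) by counting dimensions

The pointwise estimate below, and its combination with a dimension count, come from work of Berman and Berndtsson on Bergman kernels. See [Be, Theorem 1.1 with $q=0$, and the last remark of §3] and [Bt]. We prove what we need and apply it to (1).

Put $\varphi_0(z)=\log(1+|z|^2)$. Call $\varphi$ a *weight* if it is smooth and strictly psh on $\mathbb C^N$ and equals $\varphi_0$ outside a compact set.

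**Proposition.** *Let $\varphi$ be a weight and $U$ an open ball. For every large $n$ there are $y\in U$ and a polynomial $P$ of degree at most $n$ such that $P(y)=1$ and*
$$
|P(z)|^2\le2e^{n(\varphi(z)-\varphi(y))}\qquad(z\in\mathbb C^N).
$$

*Proof.* Let $\lambda$ be Lebesgue measure and put $d\mu=\pi^{-N}\det(\varphi_{j\bar k})\,d\lambda$. This is a constant multiple of $(i\partial\bar\partial\varphi)^N$. Since $\varphi-\varphi_0$ has compact support, Stokes' theorem gives
$$
\mu(\mathbb C^N)=\pi^{-N}\int(1+|z|^2)^{-N-1}d\lambda=\frac1{N!}.
$$
Give the polynomials of degree at most $n$ the Hilbert norm $\|P\|_n^2=\int|P|^2e^{-n\varphi}d\mu$. We claim that
$$
|P(z)|^2e^{-n\varphi(z)}\le A_n\|P\|_n^2,\qquad A_n=(1+o(1))\,n^N,\tag{3}
$$
with $A_n$ independent of $P$ and of $z\in\mathbb C^N$.

First let $z$ lie in the closed unit polydisc $\Delta$. Uniformly for such $z$,
$$
\varphi(z+w)=2\operatorname{Re}q(w)+H(w)+O(|w|^3)\qquad(w\to0).
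$$
Here $q$ is a holomorphic polynomial, and $H$ is the Levi form of $\varphi$ at $z$, which is uniformly positive definite. Put $f(w)=P(z+w)e^{-nq(w)}$ and $G=\{|w|\le n^{-2/5}\}$. Both $G$ and $H$ are invariant under $w\mapsto e^{i\theta}w$. So the sub-mean-value inequality on circles gives
$$
|f(0)|^2\int_Ge^{-nH}d\lambda\le\int_G|f|^2e^{-nH}d\lambda .
$$
The balls $\sqrt n\,G$ exhaust $\mathbb C^N$, so the Gaussian integral on the left is $(1+o(1))\,\pi^Nn^{-N}/\det H$. Also $n|w|^3\le n^{-1/5}$ on $G$, so the right side is at most $(1+o(1))\,\pi^N\|P\|_n^2/\det H$. This proves (3) on $\Delta$.

The remaining points lie in the unit polydiscs of the other $N$ charts of projective space. Explicitly, let $z\notin\Delta$ and let $z_j$ be a coordinate of largest modulus. Then $z=\sigma(w)$ for some $w\in\Delta$, where
$$
\sigma(w)=(w_1,\dots,w_{j-1},1,w_{j+1},\dots,w_N)/w_j.
$$
Put $\tilde P=w_j^n\,(P\circ\sigma)$ and $\tilde\varphi=\varphi\circ\sigma+\log|w_j|^2$. Then $\tilde P$ is a polynomial. The function $\tilde\varphi$ equals $\varphi_0$ for small $w_j\ne0$, so it extends to a smooth strictly psh function on $\mathbb C^N$. The map $\sigma$ pulls back $|P|^2e^{-n\varphi}$ and $\mu$ to the corresponding objects for $\tilde P$ and $\tilde\varphi$. The preceding local argument, applied at $w$, now gives (3) at $z$. There are finitely many charts, so the claim follows.

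Now take an orthonormal basis $(P_i)$. By Cauchy–Schwarz and (3),
$$
K_n(z):=\sum_i|P_i(z)|^2e^{-n\varphi(z)}=\max_{\|P\|_n=1}|P(z)|^2e^{-n\varphi(z)}\le A_n.
$$
If $K_n\le A_n/2$ throughout $U$, then
$$
\frac{n^N}{N!}\le\binom{n+N}{N}=\int K_n\,d\mu\le A_n\Big(\frac1{N!}-\frac{\mu(U)}2\Big),
$$
which is false for large $n$. So there are $y\in U$ and $P$ with $\|P\|_n=1$ and $|P(y)|^2e^{-n\varphi(y)}>A_n/2$. By (3), $P/P(y)$ is the required polynomial. ∎

**Proof of (1).** The inequality $\ge$ holds because $\frac1n\log|P|\in\mathcal L$ for nonzero $P\in\mathcal A_n$. For the converse, fix $u\in\mathcal L$ with $u\le0$ on $E$, a point $p$ with $u(p)>-\infty$, and $\varepsilon>0$. We first find a weight $\varphi$ with
$$
\varphi(p)-\max_E\varphi>2u(p)-\varepsilon.\tag{4}
$$

Convolving $u$ with a radial mollifier of small support gives a smooth $v\in\mathcal L$ with $v\ge u$ everywhere and $v<\varepsilon/4$ on $E$. For small $\delta>0$, the function $\psi=2(1-2\delta)v+\delta\varphi_0$ is strictly psh and satisfies (4). Moreover, $\psi-\varphi_0\to-\infty$ at infinity. Add a constant to $\psi$ so that $\psi>\varphi_0+1$ on $E\cup\{p\}$.

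Choose a smooth convex $\chi$ with $\chi(s)=\max(s,0)$ for $|s|\ge1$, and put $\varphi=\varphi_0+\chi(\psi-\varphi_0)$. Since $\chi''\ge0$ and $0\le\chi'\le1$, the Levi form of $\varphi$ dominates a convex combination of those of $\varphi_0$ and $\psi$. So $\varphi$ is a weight. It equals $\psi$ on $E\cup\{p\}$, so (4) holds.

Choose $\eta>0$ such that $|\varphi(z+w)-\varphi(z)|\le\varepsilon$ for $z\in E\cup\{p\}$ and $|w|<\eta$. Apply the Proposition to the ball of radius $\eta$ about $p$, and put $Q(z)=P(z+y-p)$. By (4),
$$
Q(p)=1,\qquad\|Q\|_E^2\le2e^{n(3\varepsilon-2u(p))}.
$$
Dividing $Q$ by the square root of this bound gives an element of $\mathcal A_n$. So the right side of (1) at $p$ is at least $u(p)-\frac32\varepsilon-\frac{\log2}{2n}$. Let $n\to\infty$, then $\varepsilon\to0$, and take the supremum over $u$. ∎

## References

[BB1] M. Baran, L. Bialas-Ciez, *Hölder continuity of the pluricomplex Green function and Markov brothers' inequality*, arXiv:1303.1841. Journal version: Constr. Approx. 40 (2014), 121–140. Numbering here follows the arXiv version.

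[BB2] M. Baran, L. Bialas-Ciez, *Hölder continuity of the Green function, Markov-type inequality and a capacity related to HCP*, Dolomites Res. Notes Approx. 7 (2014), 16–21.

[BB3] M. Baran, L. Bialas-Ciez, *Convexity properties related to extremal functions*, arXiv:1808.01604.

[BB4] M. Baran, L. Bialas-Ciez, *On the behaviour of constants in some polynomial inequalities*, Ann. Polon. Math. 123 (2019), 43–60.

[Be] R. Berman, *Bergman kernels and local holomorphic Morse inequalities*, Math. Z. 248 (2004), 325–344; arXiv:math/0211235.

[Bt] B. Berndtsson, *Bergman kernels related to Hermitian line bundles over compact complex manifolds*, Contemp. Math. 332 (2003), 1–17.

[BP] L. Bialas-Ciez, R. Pierzchała, *Hölder continuity of Green functions for Markov sets*, arXiv:2611.33131.

[K] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.
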